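\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fN{{\mathfrak N}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\ve{\mathbf e}
\def\vu{\mathbf u}
\def\vx{\mathbf x}
\newcommand{\hh}[1]{\langle #1\rangle}

\begin{document}

\title[Non-vanishing of $L$-functions over small subgroups]
{Non-vanishing of $L$-functions over subgroups of characters of size $p^{16/25}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a large prime and let $\alpha\le 9/25$. We show that in every subgroup of Dirichlet characters modulo $p$ of index at most $p^\alpha$, and in each of its cosets, $L(1/2,\chi)\ne0$ for a proportion at least $(1-2\alpha)/(3-2\alpha)+o(1)$ of the characters. A theorem of M.~Munsch and I.~E.~Shparlinski requires $\alpha<1/8$ and gives a proportion which may tend to zero. Our range also goes past the index $p^{1/3}$, the limit of the mean value estimates derived from work of D.~R.~Heath-Brown. The main tool is a new bound for the number of fractions of small height in a subgroup of $\F_p^*$, proved by the determinant method. For almost all cosets we obtain a positive proportion for every $\alpha<1$.
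\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

No Dirichlet $L$-function is expected to vanish at the central point. In the family of all characters modulo a large prime $p$, Iwaniec and Sarnak~\cite{IS} proved that $L(1/2,\chi)\ne0$ for a proportion at least $1/3+o(1)$, and Khan, Mili\'cevi\'c and Ngo~\cite{KMN2} raised this to $5/13+o(1)$. We consider the same problem in small subgroups of characters.

Let $m\mid p-1$ and $d=(p-1)/m$. We write $\cG_m$ for the subgroup of $\F_p^*$ of order $d$, and $\cX_{p,m}$ for the group of the $m$ characters modulo $p$ which are trivial on it. The case of bounded $d$ was studied by Fouvry, Kowalski and Michel~\cite{FKM}. Munsch and Shparlinski~\cite{MS} allowed $d$ to grow. Their main result~\cite[Theorem~2.9]{MS} states that
\begin{equation}\label{eq:MS}
\frac1m\#\{\chi\in\cX_{p,m}:~L(1/2,\chi)\ne0\}\ge c(\varepsilon)\frac{\log\vartheta(m,p)}{\log p}
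\end{equation}
for $d\le p^{1/8-\varepsilon}$. Here $\vartheta(m,p)$ is the least product $ab$ over the positive fractions $a/b$ which represent an element of $\cG_m\setminus\{1\}$. This is a positive proportion only when $\vartheta(m,p)$ is as large as a power of $p$. If $p$ is a Mersenne prime and $2$ generates $\cG_m$, for example, the right side has order $1/\log p$. For almost all primes they obtain a positive proportion, smaller than $1/7$, in the range $d\le p^{1/6-\varepsilon}$; see~\cite[Theorem~2.11]{MS}.

Upper bounds for mean values are known in a wider range. Darbar, Kerr, Munsch and Shparlinski~\cite{DKMS} have recently deduced from a theorem of Heath-Brown~\cite{HB1} that sums of length up to $p^{1/2}$ have square-root cancellation on average over $\cX_{p,m}$ when $m\ge p^{2/3}$.

\subsection{Summary of our results and methods}

We remove the dependence on $\vartheta(m,p)$ from~\eqref{eq:MS}, and obtain an explicit positive proportion for all large primes and all $m\ge p^{16/25}$. There are two obstacles.

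The first is a counting problem. We need $\cG_m$ to contain at most $X^{1/2-\delta}$ fractions $a/b$ with $ab\le X$, whenever $X\le p$ is a power of $p$. The product set method of Bourgain, Konyagin and Shparlinski~\cite{BKS} and of Cilleruelo and Garaev~\cite{CG}, together with the trivial bound, misses the range $p/d\le X\le d^2$. This range appears as soon as $d\ge p^{1/3}$.

To treat it, we use the determinant method of Bombieri and Pila~\cite{BP}, in the $p$-adic form of Heath-Brown~\cite{HB2} and, as in the work of Salberger~\cite{Sal}, with several primes at once. It shows that $7$-tuples of small fractions which are proportional modulo $p$ lie on a hypersurface of bounded degree. We do not count rational points on this hypersurface. Instead we reduce its equation modulo auxiliary primes. This shows that many congruences modulo $p$ between our fractions persist to a larger modulus, for which lattice point counting is strong enough.

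The second obstacle is that $\cG_m$ may contain very many fractions composed of primes below a power of $\log p$. We therefore combine the mollifier of~\cite{IS} with a preliminary sieve. Fractions involving two or more such primes then contribute no main term.

\section{Main results}

\subsection{Setting}

Throughout, $d=(p-1)/m$ may have either parity, and $o(1)$ refers to $p\to\infty$, uniformly in the subgroup and the coset. For a set $\cY$ of characters modulo $p$ we put
\[
\fN(\cY)=\frac{\#\{\chi\in\cY:~L(1/2,\chi)\ne0\}}{\#\cY}.
\]

\subsection{Non-vanishing of $L(1/2,\chi)$ over small subgroups}

\begin{thm}\label{thm:main}
Let $0\le\alpha\le9/25$ be fixed. If $d\le p^\alpha$, then every coset $\cY$ of $\cX_{p,m}$, including $\cX_{p,m}$ itself, satisfies
\[
\fN(\cY)\ge\frac{1-2\alpha}{3-2\alpha}+o(1).
\]
\end{thm}

\begin{rem}
Up to $o(1)$, the proportion is at least $7/57$ whenever $m\ge p^{16/25}$, and at least $3/11$ in the whole range of~\eqref{eq:MS}. For $d=p^{o(1)}$ it is $1/3$, the value found in~\cite{IS} for the full group.
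\end{rem}

The characters of a given order form a Galois orbit. Such orbits were studied in~\cite{KMN1} for powers of a fixed prime, and Khan~\cite{Kh} has considered the first moment over the characters of order $p-1$ modulo $p$.

\begin{cor}\label{cor:orbit}
Let $0\le\alpha<9/25$ be fixed and let $d\le p^\alpha$. The bound of Theorem~\ref{thm:main} also holds when $\cY$ is the set of characters of order exactly $m$.
\end{cor}

\begin{rem}
The natural range for Theorem~\ref{thm:main} is $\alpha<1/2$, and we have not been able to reach it. The restriction $\alpha\le9/25$ is used only in Lemma~\ref{lem:sum}. The rest of the proof is written for all $\alpha<1/2$.
\end{rem}

If a few cosets are discarded, subgroups of any polynomial size are admissible.

\begin{thm}\label{thm:cosets}
Let $0\le\alpha<1$ and $\varepsilon>0$ be fixed. If $d\le p^\alpha$, then all but at most $1+o(d)$ of the $d$ cosets $\cY$ of $\cX_{p,m}$ satisfy
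\[
\fN(\cY)\ge\frac{1-\alpha}{3-\alpha}-\varepsilon.
\]
\end{thm}

\subsection{The second moment and fractions of small height}

We also obtain the Lindel\"of bound on average below the threshold $m=p^{2/3}$.

\begin{thm}\label{thm:second}
If $m\ge p^{16/25}$, then every coset $\cY$ of $\cX_{p,m}$ satisfies
\[
\sum_{\chi\in\cY}|L(1/2,\chi)|^2\le mp^{o(1)}.
\]
\end{thm}

For $U,V\ge1$ let $\cF(U,V)$ be the set of reduced fractions $a/b$ with $1\le a\le U$ and $1\le b\le V$. For a subgroup $\cG\subseteq\F_p^*$, let $N(\cG;U,V)$ be the number of these whose residue modulo $p$ is defined and lies in $\cG$. Theorems~\ref{thm:main} and~\ref{thm:second} rest on the following estimate.

\begin{thm}\label{thm:count}
Let $\cG\subseteq\F_p^*$ be a subgroup of order $t$. Suppose that $X=UV\le p^{0.7204}$, and put $\Lambda=\max\{1,X^{33/23}/p\}$. Then
\[
N(\cG;U,V)\le\left(t^{7/8}\Lambda^{5/8}+X^{1/2}\left(\frac{t^{11}\Lambda}{p^4}\right)^{1/16}\right)p^{o(1)}.
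\]
\end{thm}

\section{Preliminaries}

\subsection{Notation and conventions}

The constants in $O$ and $\ll$ may depend on the parameters declared to be fixed. The letter $\ell$ denotes a prime, $\mu$ is the M\"obius function, and $\omega(n)$ is the number of distinct prime factors of $n$. We use the divisor bound $2^{\omega(n)}\le\tau(n)\le n^{o(1)}$ freely, and write $\cL=\log p$.

The \emph{height} of a positive rational $x=a/b$ in lowest terms is $\hh x=ab$. Congruences modulo $q$ are used only for rationals of height coprime to $q$. We write $x\in\cG$ when the residue of $x$ modulo $p$ lies in $\cG$. In the rest of the paper, $\cG$ is a subgroup of $\F_p^*$ of order $t$.

The rationals of height at most $X$ are covered by $O(\log 2X)$ sets $\cF(U,V)$ with $UV=2X$. We use this without further comment in dyadic summations.

\subsection{Lattice points}

The following fact is standard; compare~\cite[Lemma~2]{CG}.

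\begin{lem}\label{lem:lattice}
Let $q\ge1$ and $g$ be integers. Either all solutions of
\[
u\equiv gv \pmod q,\qquad 1\le u\le U,\quad 1\le v\le V,
\]
have the same ratio $u/v$, or there are at most $4UV/q$ solutions. In particular, a residue class modulo $p$ contains at most $1+4UV/p$ elements of $\cF(U,V)$.
\end{lem}

\begin{proof}
Suppose that the $n$ solutions and the origin are not collinear, so that $n\ge2$. Their convex hull splits into at least $n-1$ triangles with vertices in a lattice of determinant $q$. Hence $(n-1)q/2\le UV$.
\end{proof}

\subsection{Product sets of fractions}

Call a set of positive rationals \emph{separated} if no prime divides both the numerator of one element and the denominator of another. No cancellation occurs in products of its elements.

If $\omega(\hh x)\le w$ for all $x\in\cA$, then $\cA$ has a separated subset with at least $2^{-w}\#\cA$ elements. To see this, colour the primes red or blue at random, and keep the fractions with only red primes in the numerator and only blue primes in the denominator.

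Part~(i) of the next lemma is the product set argument of~\cite{BKS,CG}.

\begin{lem}\label{lem:product}
Let $X=UV$.
\begin{itemize}
\item[(i)] For a fixed integer $k\ge1$ and $X\le p^2$,
\[
N(\cG;U,V)\le\left(t^{1/k}+X(t/p)^{1/k}\right)p^{o(1)}.
\]
\item[(ii)] Let $t\le2p^\alpha$ and $2\le X\le p^\kappa$ with $\kappa<1$. The number of $x\in\cF(U,V)$ with $x\in\cG$ and $\omega(\hh x)\le w$ is
\[
O\left((4\cL)^wX^{\alpha/(1-\kappa)}\right),
\]
uniformly in $w$.
\end{itemize}
\end{lem}

\begin{proof}
In both parts we pass to a separated subset $\cA$ as above. By Lemma~\ref{lem:lattice}, products of $k$ elements of $\cA$ take at most $t(1+4X^k/p)$ values. For fixed $k$ each value is taken at most $p^{o(1)}$ times, which gives~(i).

For~(ii) take $k=\lfloor\cL/\log X\rfloor\ge(1-\kappa)\cL/\log X$. A product has height at most $p$, so its height has at most $\cL/\log2$ prime power divisors. Each factor is determined by its own height, which is a product of at most $w$ of these divisors. Thus $(\#\cA)^k\le5t(2\cL)^{wk}$ for large $p$, and~(ii) follows.
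\end{proof}

\begin{rem}
We do not use~\cite[Lemma~3.2]{MS}, which would remove the factor $(4\cL)^w$. In the arXiv version it is stated uniformly in $k$. This cannot hold, since the $k$-fold product set of a given finite set grows only polynomially in $k$.
\end{rem}

\section{Small fractions in subgroups}

\subsection{Algebraic relations between proportional tuples}

We say that two tuples $(x_1,\dots,x_r)$ and $(x_1',\dots,x_r')$ of positive rationals, all of height coprime to $q$, are in the same \emph{class modulo $q$} if $x_i/x_1\equiv x_i'/x_1'\pmod q$ for every $i$. Put
\[
\xi_6=\frac{23}{33},\qquad \xi_7=\frac{29689}{41209}>0.7204.
\]

\begin{lem}\label{lem:det}
Fix $r\in\{6,7\}$ and $\xi<\xi_r$. Let $q$ be a sufficiently large integer and let $UV\le q^\xi$. For each class modulo $q$ there is a non-zero polynomial $F\in\Z[Z_2,\dots,Z_r]$ of degree $O(1)$, with coprime coefficients of size $q^{O(1)}$, such that
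\[
F(x_2/x_1,\dots,x_r/x_1)=0
\]
for every tuple of $\cF(U,V)^r$ in that class.
\end{lem}

\begin{proof}
Let $D$ be even and $h=rD/2$. Let $R_n$ be the number of $\ve\in\{0,\dots,D\}^r$ with $e_1+\dots+e_r=n$, and put $R=R_h$. By inclusion--exclusion, $R/D^{r-1}$ tends, as $D\to\infty$, to
\[
v_r=\frac1{(r-1)!}\sum_{0\le i<r/2}(-1)^i\binom ri\left(\frac r2-i\right)^{r-1}.
\]
We have $v_6=11/20$ and $v_7=5887/11520$, so that $\xi_r=1-1/(rv_r)$. We may therefore fix $D$ with
\begin{equation}\label{eq:E}
E:=hR-\tfrac12(D+1)^r>\xi hR.
\end{equation}

Let $\cV$ be the $\Q$-span of the $R$ monomials $\vu^\ve$ of degree $h$ with all $e_i\le D$. Let $\cV_n$ be the subspace of forms vanishing to order at least $n$ at $(1,\dots,1)$. For $1\le n\le h$, Euler's identity shows that a form lies in $\cV_n$ as soon as its partial derivatives of order exactly $n-1$ vanish at this point. All but $R_{n-1}$ of these derivatives are identically zero on $\cV$, so $\dim\cV_n\ge R-R_{n-1}$. Since $R_n=R_{2h-n}$, we obtain
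\[
\sum_{n=1}^h\dim\cV_n\ge hR-\sum_{n=0}^{h-1}R_n\ge E.
\]
Thus $\cV$ has a basis $f_1,\dots,f_R$ of integral forms whose orders of vanishing at $(1,\dots,1)$ add up to an integer $E'\ge E$. Let $C\ne0$ be its determinant with respect to the monomials. It depends only on $r$ and $D$.

Let the class be given by $x_i/x_1\equiv g_i\pmod q$, where the $g_i$ are integers coprime to $q$. To a tuple in the class, with $x_i=a_i/b_i$, we attach the row of $R$ integers
\begin{equation}\label{eq:row}
\prod_{i=1}^ra_i^{e_i}b_i^{D-e_i}
=x_1^h\prod_{i=1}^r b_i^D\cdot\prod_{i=1}^r g_i^{e_i}\cdot\vu^\ve,
\qquad u_i=\frac{x_i}{g_ix_1}.
\end{equation}
Each entry is at most $(UV)^h$.

Let $\Delta$ be the determinant of any $R$ such rows. The first factor on the right of~\eqref{eq:row} depends only on the row, the second only on the column, and both are units modulo $q$. Hence $C\Delta$ is a unit multiple of the determinant with entries $f_\nu(\vu)$. As $u_i\equiv1\pmod q$, Taylor expansion gives $q^{E'}\mid C\Delta$. On the other hand $|\Delta|\le R!\,q^{\xi hR}$. By~\eqref{eq:E}, $\Delta=0$ for large $q$.

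The rows therefore span a space of dimension less than $R$. By Cramer's rule they are all orthogonal to a primitive integer vector $(c_\ve)$ of size $q^{O(1)}$. We take $F=\sum_\ve c_\ve Z_2^{e_2}\cdots Z_r^{e_r}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

At the cost of a factor $p^{o(1)}$, it is enough to bound $N=\#\cA\ge1$ for a separated set $\cA$ of the fractions counted. Since $X<p$, the elements of $\cA$ are distinct modulo $p$. Since $\cA$ is separated, the divisor bound gives
\begin{equation}\label{eq:energy}
\#\{(x_1,x_2,x_3,x_4)\in\cA^4:~x_1x_2=x_3x_4\}\le N^2p^{o(1)}.
\end{equation}
Fix $\varepsilon>0$ and put
\[
L_1=p^\varepsilon\Lambda,\qquad L_2=p^\varepsilon\max\left\{1,\frac{tX^2}{pN^2\Lambda}\right\}.
\]

\emph{Step 1: choice of a coordinate and of two primes.}
For each class modulo $p$ in $\cA^7$, fix a polynomial $F_7=F$ as in Lemma~\ref{lem:det}. For $i=7,\dots,2$, let $F_{i-1}\in\Z[Z_2,\dots,Z_{i-1}]$ be the leading coefficient of $F_i$ as a polynomial in $Z_i$. Then $F_1$ is a non-zero constant. Writing $z_n=x_n/x_1$, we see that each tuple in $\cA^7$ has an index $i\in\{2,\dots,7\}$ with
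\begin{equation}\label{eq:root}
F_i(z_2,\dots,z_i)=0,\qquad F_{i-1}(z_2,\dots,z_{i-1})\ne0.
\end{equation}
Fix an index $i$ which occurs for at least $N^7/6$ tuples.

For such a tuple, multiply the heights of its seven entries by the numerator of $F_{i-1}(z_2,\dots,z_{i-1})$. The result is a non-zero integer of size $p^{O(1)}$, so it has $O(1)$ prime factors of size at least $p^\varepsilon$. By averaging, there are distinct primes $\ell_1\in[L_1,2L_1]$ and $\ell_2\in[L_2,2L_2]$, different from $p$, such that this integer is coprime to $\ell_1\ell_2$ for a set $\Omega$ of at least $N^7/7$ of these tuples. Put
\begin{equation}\label{eq:q}
q=p\ell_1\ell_2\ge p^{2\varepsilon}tX^2/N^2.
\end{equation}

We write the elements of $\Omega$ as $(\vx,x)$, where $x$ is the $i$th entry and $\vx\in\cA^6$ consists of the others, beginning with $x_1$. For a class $\cC\subseteq\cA^6$ modulo $q$, let $\Omega_\cC$ be the set of $(\vx,x)\in\Omega$ with $\vx\in\cC$. We claim that
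\begin{equation}\label{eq:few}
\#\{x/x_1\bmod q:~(\vx,x)\in\Omega_\cC\}\ll t.
\end{equation}
Indeed, $z_i=x/x_1$ has at most $t$ values modulo $p$. Each of them, together with $\cC$, determines the class of the $7$-tuple modulo $p$, and hence $F_i$. The class $\cC$ also determines $z_2,\dots,z_{i-1}$ modulo $\ell_1\ell_2$. So, by~\eqref{eq:root}, modulo each of $\ell_1$ and $\ell_2$ the number $z_i$ is a root of a known polynomial of bounded degree with non-zero leading coefficient. This proves~\eqref{eq:few}.

\emph{Step 2: a large class.}
There are at most $(t\ell_1)^5$ classes modulo $p\ell_1$ in $\cA^6$. Since $p\ell_1\ge X^{33/23+\varepsilon}$, Lemma~\ref{lem:det} with $r=6$ applies to each of them. The resulting polynomial is non-zero modulo $\ell_2$, so it has $O(\ell_2^4)$ zeros in $\F_{\ell_2}^5$. Thus the number $Q$ of classes modulo $q$ in $\cA^6$ satisfies $Q\ll t^5\ell_1^5\ell_2^4$.

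The classes with $\#\cC<N^6/(28Q)$ account for at most $N^7/28$ elements of $\Omega$. So do the classes with $\#\Omega_\cC<N\#\cC/28$. Hence there is a class $\cC$, of cardinality $n$ say, with
\begin{equation}\label{eq:large}
n\gg\frac{N^6}{t^5\ell_1^5\ell_2^4}\qquad\text{and}\qquad\#\Omega_\cC\gg nN.
\end{equation}

\emph{Step 3: counting modulo $q$.}
Let $\nu(g)$ be the number of pairs $x,x'\in\cA$, of heights coprime to $q$, with $x/x'\equiv g\pmod q$. By~\eqref{eq:few}, \eqref{eq:large} and the Cauchy--Schwarz inequality, there are $\gg n^2N^2/t$ pairs $(\vx,x),(\vx',x')\in\Omega_\cC$ with $x/x_1\equiv x'/x_1'\pmod q$. Therefore
\[
\sum_{\vx,\vx'\in\cC}\nu(x_1/x_1')\gg n^2N^2/t.
\]
A tuple $\vx'\in\cC$ is determined by $x_1'\bmod p$. Fixing a suitable $\vx$, we obtain a set $\cS$ of $n$ distinct residues modulo $q$ with
\begin{equation}\label{eq:popular}
\sum_{g\in\cS}\nu(g)\gg nN^2/t.
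\end{equation}

A pair $(a/b,a'/b')$ counted by $\nu(g)$ gives a solution $(u,v)=(ab',a'b)$ of $u\equiv gv\pmod q$ with $u,v\le X$, and each solution arises at most $p^{o(1)}$ times. By Lemma~\ref{lem:lattice} and~\eqref{eq:q}, either
\[
\nu(g)\le p^{o(1)}X^2/q\le p^{-\varepsilon}N^2/t,
\]
or all pairs counted by $\nu(g)$ have the same quotient in $\Q$. Residues of the first kind are negligible in~\eqref{eq:popular}. Over residues of the second kind we have $\sum\nu(g)^2\le N^2p^{o(1)}$, by~\eqref{eq:energy}. Thus $nN^2/t\le n^{1/2}Np^{o(1)}$, that is, $n\le t^2N^{-2}p^{o(1)}$.

Comparing with~\eqref{eq:large}, we arrive at
\[
N^8\le t^7\Lambda^5\max\left\{1,\frac{tX^2}{pN^2\Lambda}\right\}^4p^{9\varepsilon+o(1)}.
\]
So, up to the last factor, either $N^8\le t^7\Lambda^5$ or $N^{16}\le t^{11}X^8\Lambda/p^4$. As $\varepsilon$ is arbitrary, the result follows. \qed

\subsection{Sums over fractions in a subgroup}

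\begin{lem}\label{lem:sum}
Fix $\kappa>0$ and $\alpha\ge0$, and let $t\le2p^\alpha$. Suppose that either $j=1$ and $\alpha\le9/25$, or $j=2$ and $\alpha<1$. Then for some $\delta=\delta(\alpha,\kappa)>0$,
\[
\sum_{\substack{x\in\cG\\ p^\kappa<\hh x\le p}}\hh x^{-j/2}\ll p^{-\delta}.
\]
\end{lem}

\begin{proof}
It suffices to show that $N=N(\cG;U,V)$ is smaller than $X^{j/2}$ by a fixed power of $p$ whenever $p^\kappa\le X=UV\le4p$. For $j=2$ this follows from Lemma~\ref{lem:product}(i) with $k\ge1/\kappa$. Now let $j=1$ and $X=p^\beta$.

If $\beta\le0.635$, take $k=\lceil3/(4\beta)\rceil$, so that $0.75\le k\beta\le1.27$. Lemma~\ref{lem:product}(i) gives
\[
N\le\left(X^{0.36/0.75}+X^{1-0.64/1.27}\right)p^{o(1)}\ll X^{0.497}.
\]

If $0.635<\beta\le0.7204$, we use Theorem~\ref{thm:count}, where $\Lambda\le p^{0.034}$. The second term is acceptable because $t^{11}\Lambda/p^4\ll p^{-0.006}$. For $\beta\le23/33$ the first term is $O(p^{0.315})$, while $X^{1/2}>p^{0.3175}$. For $\beta>23/33$ it is $O(p^{0.337})$, while $X^{1/2}>p^{0.348}$.

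If $\beta>0.7204$, Lemma~\ref{lem:lattice} gives $N\ll t\ll X^{1/2}p^{-0.0002}$.
\end{proof}

\section{Proofs of results on moments and non-vanishing}

\subsection{The mollifier}

We treat Theorem~\ref{thm:main} (the case $j=1$) and Theorem~\ref{thm:cosets} (the case $j=2$) together. Fix $\theta,\eta>0$ and $\alpha_1$ with
\begin{equation}\label{eq:param}
\theta+\eta<1/2-\alpha/j,\qquad \alpha<\alpha_1<j/2.
\end{equation}
Put $A=14/(j/2-\alpha_1)$, and fix $\kappa>0$ sufficiently small in terms of all these numbers. Set
\[
H=p^\theta,\qquad K=p^\eta,\qquad Z=p^\kappa,\qquad y=\cL^A,\qquad B=pH^2K^2.
\]
We factor a positive rational as $x=x^\flat x^\sharp$, where $x^\flat$ involves the primes $\ell\le y$ and $x^\sharp$ the others. Our mollifier is
\[
M(\chi)=\sum_h\frac{c_h\chi(h)}{\sqrt h},\qquad
c_h=\mu(h)\left(1-\frac{\log h^\sharp}{\log H}\right)
\]
for $h^\flat\le K$ and $h^\sharp\le H$, with $c_h=0$ otherwise.

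Let $\chi$ be non-principal, with $\chi(-1)=(-1)^\iota$ and $\iota\in\{0,1\}$. Fix a smooth function $\Phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $Y\ge pK$ we have
\[
L(1/2,\chi)=\sum_{u\ge1}\frac{\chi(u)}{\sqrt u}\Phi(u/Y)+O(p^{-2}),
\]
since by Poisson summation doubling $Y$ changes the sum by $O(Y^{-2})$. By~\cite[Lemma~2]{Sound},
\[
|L(1/2,\chi)|^2=2\sum_{u,v\ge1}\frac{\chi(u)\overline\chi(v)}{\sqrt{uv}}W\left(\frac{\pi uv}p\right),
\]
where
\[
W(z)=\frac1{2\pi i}\int_{(1)}G(s)z^{-s}\frac{ds}s,\qquad
G(s)=\frac{\Gamma(1/4+(s+\iota)/2)^2}{\Gamma(1/4+\iota/2)^2},
\]
and $W(z)\ll(1+z)^{-2}$ for $z>0$. Collecting terms, we obtain
\begin{equation}\label{eq:expand}
\begin{split}
L(1/2,\chi)M(\chi)&=\sum_xJ_1(x)\chi(x)+O(1/p),\\
|L(1/2,\chi)M(\chi)|^2&=\sum_xJ_2(x)\chi(x).
\end{split}
\end{equation}
Here $x$ runs over the positive rationals of height coprime to $p$, and
\[
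J_1(x)=\sum_{hu=x}\frac{c_h}{\sqrt{hu}}\Phi\left(\frac u{pK}\right),\qquad
J_2(x)=2\sum_{\substack{hu/(kv)=x\\ p\nmid uv}}\frac{c_hc_k}{\sqrt{hkuv}}W\left(\frac{\pi uv}p\right).
\]

If $x=a/b$ in lowest terms, then in $J_2(x)$ we have $(hu,kv)=(ga,gb)$ for an integer $g$, and $uv/p\ge g^2\hh x/B$. Also $J_1$ is supported on integers up to $B$. The divisor bound therefore gives, uniformly in $x$,
\begin{equation}\label{eq:trivial}
|J_1(x)|+|J_2(x)|\le\frac{p^{o(1)}}{\hh x^{1/2}(1+\hh x/B)}.
\end{equation}

\subsection{Twists of small height}

For integers $n>1$ define
\[
f(n)=\begin{cases}
(\log\ell)/\cL&\text{if $n$ is a power of a prime $\ell\le y$},\\
3^{\omega(n)}\cL^4&\text{if $n^\sharp>1$ and $\omega(n^\flat)\le1$},\\
0&\text{if $\omega(n^\flat)\ge2$}.
\end{cases}
\]

\begin{lem}\label{lem:twist}
We have $J_1(1)=1$ and $J_2(1)=1+1/\theta+o(1)$. For $1<\hh x\le Z$,
\[
|J_1(x)|+|J_2(x)|\ll f(\hh x)\hh x^{-1/2}+Z^{-3}.
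\]
\end{lem}

\begin{proof}
For an integer $x\le Z$ we have $J_1(x)=x^{-1/2}\sum_{h\mid x}c_h$. This has the factor $\sum_{h\mid x^\flat}\mu(h)$, so it vanishes unless $x^\flat=1$. The claims about $J_1$ follow.

In $J_2(x)$, fix $h$ and $k$. Then $u/v=xk/h$, so $uv=n^2\hh{xk/h}$ with $p\nmid n$. Dropping the last condition costs $O(1/p)$ in total. We insert the definition of $W$, sum over $n$, and move the contour to $\Re s=-1/2+\varepsilon$. The new integrals contribute $O(HKp^{-1/2+\varepsilon})$, which is $O(Z^{-3})$ for small $\varepsilon$ by~\eqref{eq:param}. Hence, for $\hh x\le Z$,
\begin{equation}\label{eq:residue}
J_2(x)=\frac1{2\pi i}\oint_{|s|=1/\cL}\Psi(s)S_x(s)T_x(s)\,ds+O(Z^{-3}),
\end{equation}
where $\Psi(s)=2s^{-1}G(s)(p/\pi)^s\zeta(1+2s)$ and
\begin{align*}
S_x(s)&=\sum_{\substack{h=h^\flat,\ k=k^\flat\\ h,k\le K}}\frac{\mu(h)\mu(k)}{\sqrt{hk}}\hh{x^\flat k/h}^{-1/2-s},\\
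T_x(s)&=\sum_{h=h^\sharp,\ k=k^\sharp}\frac{c_hc_k}{\sqrt{hk}}\hh{x^\sharp k/h}^{-1/2-s}.
\end{align*}
All estimates below are on the circle $|s|=1/\cL$. There we have $\Psi(s)=(1+o(1))p^ss^{-2}$. In $T_x$ we have $\hh{x^\sharp k/h}^{-s}\ll1$, and taking absolute values gives
\begin{equation}\label{eq:Tx}
T_x(s)\ll\frac{3^{\omega(\hh{x^\sharp})}}{\hh{x^\sharp}^{1/2}}\prod_{\ell\le H}\left(1+\frac3\ell\right)
\ll\frac{3^{\omega(\hh{x^\sharp})}\cL^3}{\hh{x^\sharp}^{1/2}}.
\end{equation}

\emph{The small primes.}
We remove the condition $h,k\le K$ from $S_x$ by Rankin's trick, inserting the factor $(hk/K)^{1/(4A)}$. Since $\hh{x^\flat k/h}\ge\hh{k/h}/Z$ and $y^{1/(2A)}=\cL^{1/2}$, the added terms contribute
\[
\ll Z^{1/2}K^{-1/(4A)}\prod_{\ell\le y}\left(1+3\ell^{-1+1/(2A)}\right)\le Z^{1/2}K^{-1/(4A)}p^{o(1)}.
\]
For small $\kappa$ this is absorbed by the error term in~\eqref{eq:residue}. So we may replace $S_x$ by the complete sum, which we denote by the same symbol:
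\[
S_x(s)=\hh{x^\flat}^{-1/2-s}\prod_{\ell\mid\hh{x^\flat}}(1-\ell^s)(1-\ell^{-1-s})
\prod_{\substack{\ell\le y\\ \ell\nmid\hh x}}\left(1-\frac2{\ell^{1+s}}+\frac1\ell\right).
\]
If $\omega(\hh{x^\flat})\ge2$, the zero of $S_x$ at $s=0$ cancels the double pole of $\Psi$, and the integral in~\eqref{eq:residue} vanishes. Otherwise, with $\Pi=\prod_{\ell\le y}(1-1/\ell)$, we have
\begin{equation}\label{eq:Sx}
S_x(s)=\begin{cases}
(1+o(1))\Pi&\text{if } x^\flat=1,\\
O\left(\Pi\hh{x^\flat}^{-1/2}(\log\ell)/\cL\right)&\text{if $\hh{x^\flat}>1$ is a power of $\ell$}.
\end{cases}
\end{equation}
With~\eqref{eq:Tx}, this proves the lemma when $x^\sharp\ne1$.

If $x^\sharp=1$, then $T_x=T_1$. We show below that, with $s=\sigma/\cL$,
\begin{equation}\label{eq:T1}
\Pi\,T_1(s)=\frac1\cL\left(\frac1\theta+\sigma+\frac{\theta\sigma^2}3+o(1)\right).
\end{equation}
Together with~\eqref{eq:Sx}, this gives the remaining bound for prime powers, and also
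\[
J_2(1)=\frac1{2\pi i}\oint_{|\sigma|=1}\frac{e^\sigma}{\sigma^2}\left(\frac1\theta+\sigma+\frac{\theta\sigma^2}3\right)d\sigma+o(1)=\frac1\theta+1+o(1).
\]

\emph{Proof of~\eqref{eq:T1}.}
Put $z_1=w_1/\cL$ and $z_2=w_2/\cL$. Mellin inversion gives
\[
T_1(s)=\frac1{(2\pi i\theta)^2}\int_{(2)}\int_{(2)}e^{\theta(w_1+w_2)}P\,\frac{dw_1\,dw_2}{w_1^2w_2^2},
\]
where, with $\zeta_y(z)=\zeta(z)\prod_{\ell\le y}(1-\ell^{-z})$,
\begin{align*}
P&=\prod_{\ell>y}\left(1-\ell^{-1-z_1-s}-\ell^{-1-z_2-s}+\ell^{-1-z_1-z_2}\right)\\
&=\frac{(1+O(1/y))\,\zeta_y(1+z_1+z_2)}{\zeta_y(1+z_1+s)\zeta_y(1+z_2+s)}.
\end{align*}
For $z\ll\cL^{-1/2}$ we have $\zeta_y(1+z)=(1+o(1))\Pi/z$. So for $|w_1|,|w_2|\le\cL^{1/2}$,
\[
\Pi P=(1+o(1))\frac{(w_1+\sigma)(w_2+\sigma)}{\cL(w_1+w_2)}.
\]
Elsewhere we use the standard bounds $\zeta(1+z)\ll|z|^{-1}+|z|^{1/8}$ and $1/\zeta(1+z)\ll\min\{|z|,|z|^{3/4}\}$, valid for $\Re z>0$. They give
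\[
\frac P{w_1^2w_2^2}\ll\frac{(\log y)^3}{\cL\,|w_1w_2(w_1+w_2)|}+\frac{(\log y)^3}{\cL^{13/8}|w_1w_2|^{9/8}}.
\]
The function $|w_1w_2(w_1+w_2)|^{-1}$ is integrable, and its integral over $\max\{|w_1|,|w_2|\}>\cL^{1/2}$ is $O(\cL^{-1/2}\log\cL)$. Therefore $\theta^2\cL\,\Pi\,T_1(s)$ equals
\[
\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}e^{\theta(w_1+w_2)}\frac{(w_1+\sigma)(w_2+\sigma)}{w_1+w_2}\frac{dw_1\,dw_2}{w_1^2w_2^2}+o(1).
\]
Move $w_1$ to the left. The pole at $w_1=-w_2$ leaves $(\sigma^2-w_2^2)/w_2^4$, whose integral is zero. The residue at $w_1=0$, followed by that at $w_2=0$, is $\theta+\sigma\theta^2+\sigma^2\theta^3/3$. This proves~\eqref{eq:T1}.
\end{proof}

\subsection{The off-diagonal terms}

From now on $\cG=\cG_m\cup(-\cG_m)$, so that $t\le2d\le2p^\alpha$. For $\lambda\in\cG$ put
\[
\Sigma(\lambda)=\sum_{\substack{x\equiv\lambda\bmod p\\ x\ne1}}\left(|J_1(x)|+|J_2(x)|\right).
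\]

\begin{lem}\label{lem:off}
For $j$ and $\alpha$ as in Lemma~\ref{lem:sum}, we have
\[
\sum_{\lambda\in\cG}\Sigma(\lambda)^j=o(1).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lattice}, a residue class contains $O((1+X/p)\log2X)$ rationals of height at most $X$. By~\eqref{eq:trivial}, the terms with $\hh x>p$ therefore contribute at most $B^{1/2}p^{-1+o(1)}$ to $\Sigma(\lambda)$. There are $O(\cL)$ terms with $Z<\hh x\le p$, and at most one with $\hh x\le Z$. So Lemma~\ref{lem:twist} and~\eqref{eq:trivial} give
\begin{align*}
\sum_{\lambda\in\cG}\Sigma(\lambda)^j
&\ll\sum_{\substack{x\in\cG\\ 1<\hh x\le Z}}\frac{f(\hh x)^j}{\hh x^{j/2}}+\frac1Z\\
&\qquad+p^{o(1)}\sum_{\substack{x\in\cG\\ Z<\hh x\le p}}\hh x^{-j/2}+t\left(HKp^{-1/2+o(1)}\right)^j.
\end{align*}
The last two terms are $o(1)$, by Lemma~\ref{lem:sum} and~\eqref{eq:param}. For the first sum we use Lemma~\ref{lem:product}(ii), taking $\kappa$ so small that $\alpha/(1-2\kappa)\le\alpha_1$.

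Consider first the terms with $x^\sharp\ne1$ and $f(\hh x)\ne0$. If $X/2<\hh x\le X$, then $X>y$ and $\omega(\hh x)\le w:=2\log X/\log y$. Since $(36\cL)^w\le X^{4/A}$, summing over powers of two $X$ shows that these terms contribute
\[
\ll\cL^8\sum_{X>y}(36\cL)^wX^{\alpha_1-j/2}\log X\ll\cL^8\sum_{X>y}X^{-9/A}\ll\cL^{-1}.
\]

It remains to treat $x=\ell^{\pm n}$ with $\ell\le y$. The terms with $jn\ge2$ trivially contribute $O((\log y)^2/\cL)$. Suppose that $j=n=1$. For $X\le2y$, the number of primes $\ell\le X$ in $\cG$ is $O(\min\{X,\cL X^{\alpha_1}\})$. Hence these terms contribute
\[
\ll\cL^{-1+1/(2-2\alpha_1)}\log y=o(1),
\]
because $\alpha_1<1/2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:cosets}}

For a character $\psi$ of $\cG$, let $\cY_\psi$ be the set of its $(p-1)/t$ extensions to $\F_p^*$. They all have the same parity, and each coset of $\cX_{p,m}$ is a union of one or two sets $\cY_\psi$. By orthogonality, for $n=1,2$,
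\begin{equation}\label{eq:orth}
\frac1{\#\cY_\psi}\sum_{\chi\in\cY_\psi}\sum_xJ_n(x)\chi(x)
=J_n(1)+\sum_{\lambda\in\cG}\psi(\lambda)\sum_{\substack{x\equiv\lambda\bmod p\\ x\ne1}}J_n(x).
\end{equation}

For $j=1$, Lemma~\ref{lem:off} shows that the last sum is $o(1)$ for every $\psi$. The principal character, to which~\eqref{eq:expand} does not apply, contributes at most $tB^{1/2}p^{-1+o(1)}=o(1)$ to the left side, by~\eqref{eq:trivial} and~\eqref{eq:param}.

For $j=2$, we apply Parseval's identity on $\cG$ and Lemma~\ref{lem:off}, once for each parity. They show that the last sum in~\eqref{eq:orth} is $o(1)$ for all but $o(t)$ characters $\psi$. We discard these, as well as the coset containing the principal character.

For the remaining $\psi$, in both cases, \eqref{eq:expand} and Lemma~\ref{lem:twist} give
\begin{align*}
\sum L(1/2,\chi)M(\chi)&=(1+o(1))\#\cY_\psi,\\
\sum|L(1/2,\chi)M(\chi)|^2&=(1+1/\theta+o(1))\#\cY_\psi,
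\end{align*}
where the sums are over the non-principal $\chi\in\cY_\psi$. By the Cauchy--Schwarz inequality,
\[
\fN(\cY_\psi)\ge\frac\theta{1+\theta}+o(1).
\]
Both theorems follow, since $\theta$ may be taken arbitrarily close to $1/2-\alpha/j$. \qed

\subsection{Proof of Theorem~\ref{thm:second}}

We use~\eqref{eq:expand} and~\eqref{eq:orth} with $M(\chi)$ replaced by $1$. Then $J_2$ satisfies~\eqref{eq:trivial} with $B=p$. The terms with $\hh x\le p^\kappa$ contribute at most $p^{\kappa+o(1)}$ to~\eqref{eq:orth}, and those with $p^\kappa<\hh x\le p$ contribute $o(1)$ by Lemma~\ref{lem:sum}. As above, the terms with $\hh x>p$ and the principal character contribute at most $tp^{-1/2+o(1)}=o(1)$. As $\kappa>0$ is arbitrary, the result follows. \qed

\subsection{Proof of Corollary~\ref{cor:orbit}}

Fix $\varepsilon>0$ with $\alpha+2\varepsilon\le9/25$. Let $r$ be the product of the primes $\ell\mid m$ with $\ell\le\varepsilon\cL$, so that $r\le p^{2\varepsilon}$. Let $\chi$ generate $\cX_{p,m}$. The set of $\chi^n$ with $\gcd(n,r)=1$ is a union of cosets of $\cX_{p,m/r}$, and Theorem~\ref{thm:main} applies to each of them with $\alpha+2\varepsilon$ in place of $\alpha$. This set contains all characters of order $m$. The proportion of its elements of smaller order is at most
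\[
\sum_{\ell\mid m,\ \ell>\varepsilon\cL}\frac1\ell\ll\frac1{\log\cL}=o(1).
\]
Letting $\varepsilon\to0$ completes the proof. \qed

\end{document}
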